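\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\head}[1]{\medskip\noindent{\bf #1} \quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\R^{n\times n}_{\rm sym}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\nas}{\nabla^s}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\hvp}{\widehat{\varphi}}
\newcommand{\F}{\mathcal{F}}
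\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{Heat generation by acoustic waves in piezoelectric materials:\\
A short proof of global large-data solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Kelvin-Voigt system with temperature-dependent elastic parameters is considered in bounded
domains of arbitrary dimension. Claes, Lankeit and Winkler have shown that it has global
generalized solutions for initial data of any size. This note gives a short proof of their
theorem which uses no approximate problems. The basic energy estimate, applied to differences,
shows that the viscous heat source is a continuous function of the temperature in $L^1$, and
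one application of the Schauder-Tychonoff theorem then yields a solution for all times.
The argument needs weaker hypotheses, and the two inequalities in the solution concept are
obtained as identities.
\end{abstract}

\section{Introduction}\label{intro}

In a Kelvin-Voigt solid, heat is produced at a rate which is quadratic in the strain rate, and
energy estimates control this source only in $L^1$. For temperature-independent viscosities and
elastic parameters, multi-dimensional existence theories coping with this can be found in
\cite{blanchard_guibe} and \cite{roubicek}. When the elastic parameters vary with temperature,
the usual balance of mechanical energy is no longer available. For a model of this kind, Claes,
Lankeit and Winkler \cite{CLW} introduced generalized solutions, in which two inequalities
replace the heat equation, and proved their global existence for large data.

To our knowledge, theirs has remained the only proof of this result. Weak solutions have since
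been constructed for scalar relatives with temperature-dependent viscosity and thermal dilation,
but with constant elasticity, by Winkler \cite{winkler} in one dimension and by Ma and Guo
\cite{ma_guo} in any dimension. Both works keep the fourth-order regularization from \cite{CLW}
and add a proof of strong convergence of the approximate velocity gradients. For a
one-dimensional Neumann version of the model, Meyer and Winkler \cite{meyer_winkler} found global
classical solutions under monotonicity and concavity-type conditions on the coefficient.
The purpose of this note is to derive the theorem of \cite{CLW} directly from two linear problems.

\head{Modeling background.}
In the model from \cite{CLW}, the stress is $C(\Theta):\nas(u+\tau u_t)$, where $u$ is the
displacement, $\Theta$ the temperature, $C$ the elasticity tensor and $\tau>0$ a retardation time.
The dependence of $C$ on $\Theta$ reflects measurements on piezoceramics, and the work done by
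the viscous part of the stress turns into heat. After renaming the coefficients, a clamped body
whose boundary is kept at a fixed temperature is described by
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_{tt}=\dv(\gamma(\Theta):\nas u_t)+a\dv(\gamma(\Theta):\nas u), & x\in\Om,\ t>0,\\[1mm]
\Theta_t=D\Delta\Theta+\lan\Gamma(\Theta):\nas u_t,\nas u_t\ran, & x\in\Om,\ t>0,\\[1mm]
u=0,\quad \Theta=0, & x\in\partial\Om,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad u_t(x,0)=u_{0t}(x),\quad \Theta(x,0)=\Theta_0(x),\quad & x\in\Om.
\end{array}\right.
\end{equation}

\head{Notation and main results.}
As in \cite{CLW}, we write $\lan X,Y\ran:=\sum_{i,j}X_{ij}Y_{ij}$,
$(\beta:X)_{ij}:=\sum_{k,l}\beta_{ijkl}X_{kl}$ and $(w\otimes z)_{ij}:=w_iz_j$ for matrices $X,Y$,
fourth-order tensors $\beta$ and vectors $w,z$. The symmetric part of the Jacobian
$\na\phi=(\partial_j\phi_i)_{i,j}$ is $\nas\phi$, and $\Sym$ is the space of symmetric matrices.
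We abbreviate
\[
\Om_T:=\Om\times(0,T),\qquad H:=L^2(\Om;\R^n)\qquad\mbox{and}\qquad V:=W_0^{1,2}(\Om;\R^n).
\]
Integrating by parts twice gives Korn's identity
\begin{equation}\label{korn}
2\io|\nas\phi|^2=\io|\na\phi|^2+\io|\dv\phi|^2\qquad\mbox{for all }\phi\in V,
\end{equation}
so we may equip $V$ with the norm $\|\nas\phi\|_{L^2(\Om)}$. The pairing of $V^\star$ with $V$ is
denoted by $[\cdot,\cdot]$, and for $\sigma\in L^2(\Om;\Sym)$ we define $\dv\sigma\in V^\star$ by
$[\dv\sigma,\phi]:=-\io\lan\sigma,\na\phi\ran=-\io\lan\sigma,\nas\phi\ran$.

We shall prove the following form of \cite[Theorem 1.1]{CLW}.

\begin{theo}\label{main}
Let $\Om\subset\R^n$, $n\ge1$, be a smoothly bounded domain, and let $a$ and $D$ be positive.
Assume that $\gamma,\Gamma:[0,\infty)\to\R^{n\times n\times n\times n}$ are bounded and continuous,
that
\begin{equation}\label{symm}
\gamma_{ijkl}\equiv\gamma_{jikl}\qquad\mbox{for all }i,j,k,l\in\{1,\dots,n\},
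\end{equation}
and that for some $K_\gamma>0$,
\begin{equation}\label{pos}
\lan\gamma(\xi):X,X\ran\ge K_\gamma|X|^2\quad\mbox{and}\quad\lan\Gamma(\xi):X,X\ran\ge0
\qquad\mbox{for all $\xi\ge0$ and }X\in\Sym.
\end{equation}
Then for all $u_0\in V$, $u_{0t}\in H$ and nonnegative $\Theta_0\in L^1(\Om)$, the problem
\eqref{0} has a global generalized solution $(u,\Theta)$ according to Definition \ref{dw}, with
\begin{equation}\label{regu}
u\in C^0([0,\infty);V),\qquad u_t\in C^0([0,\infty);H)\cap L^2_{loc}([0,\infty);V)
\end{equation}
and
\begin{equation}\label{regT}
\Theta\in L^\infty_{loc}([0,\infty);L^1(\Om))
\cap\bigcap_{q\in[1,\frac{n+2}{n})}L^q_{loc}(\bom\times[0,\infty))
\cap\bigcap_{r\in[1,\frac{n+2}{n+1})}L^r_{loc}([0,\infty);W_0^{1,r}(\Om)).
\end{equation}
Moreover, \eqref{wt} and \eqref{wF} hold with equality, the latter for every choice of
$\kappa,\lambda$ and $\mu$. In particular, $(u,\Theta)$ is a weak solution in the usual sense.
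\end{theo}

These hypotheses follow from those in \cite{CLW}. There, $\gamma$ and $\Gamma$ are in addition
of class $C^2$, symmetric under $(i,j)\leftrightarrow(k,l)$, and both uniformly positive definite.
Two details of the formulation deserve comment. Like all our references to \cite{CLW}, they
concern the arXiv version.

First, positivity of $\gamma$ is stated there for all $X\in\R^{n\times n}$. Since \eqref{symm}
forces $\lan\gamma(\xi):X,X\ran=0$ for skew-symmetric $X$, for $n\ge2$ it should be read as in
\eqref{pos}. Theorem \ref{main} covers both readings.

Second, the two terms containing $u_t\otimes\na\psi$ are printed with a plus sign in
\cite[(2.9)]{CLW}, whereas the identity from which they originate, \cite[Lemma 3.1]{CLW}, has a
minus sign. We use the minus sign, which is the one satisfied by classical solutions. This
correction is necessary: with the plus sign, existence fails even for constant coefficients
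(Proposition \ref{sign}).

\head{Main ideas.}
For a prescribed temperature $\theta$, the first equation in \eqref{0} is linear. It has a unique
solution $u^\theta$ even if $\theta$ is merely measurable, and its energy estimate does not depend
on $\theta$. The main point is that the same estimate controls differences. Indeed,
$u^{\theta_j}-u^\theta$ solves an equation of the same type, with zero initial data and with the
additional stress
\[
\big(\gamma(\theta_j)-\gamma(\theta)\big):\nas(u^\theta_t+au^\theta).
\]
Here the second factor is a {\em fixed} $L^2$ function. If $\theta_j\to\theta$ a.e., this stress
therefore tends to zero in $L^2$ by dominated convergence. Hence the strain rates converge
strongly in $L^2$, and the heat sources converge in $L^1$ (Lemma \ref{cont}). Since the heat
equation acts compactly on $L^1$ sources (Lemma \ref{comp}), a fixed point exists.

This makes the main technical parts of \cite{CLW} unnecessary: the regularized system with its
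local and global classical theory (Lemma 2.3 and Section 4 there), the nonlinear testing and
interpolation for the temperature (Section 5), the lower semicontinuity results (Section 6), and
the limit passage with its choice of $\kappa,\lambda$ and $\mu$ (Section 7). We use three textbook
tools, each stated where it is needed: Lions' variational theory of linear parabolic equations,
the classical bounds for the Dirichlet heat kernel, and the Schauder-Tychonoff theorem.

The ingredients have precedents. Freezing the temperature and applying Schauder's theorem is a
familiar approach to Joule heating with $L^1$ sources \cite{gallouet_herbin,BGL}, and to
thermomechanical systems with temperature-independent elasticity
\cite{blanchard_guibe,bartczak_owczarek}. The testing procedure behind Lemmas \ref{energy} and
\ref{est} is that of \cite[Section 3]{CLW}, and the substitution $w=u_t+au$ in Lemma \ref{lin} is
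used, e.g., in \cite{meyer_winkler}. The results of Section \ref{sect_heat} are classical
\cite{baras_pierre,boccardo_gallouet}; we include short proofs. Our contribution is the
observation that the difference estimate makes this scheme applicable to \eqref{0}.

\section{Generalized solvability. A localized energy identity}\label{sect_def}

We recall \cite[Definition 2.1]{CLW} in condensed notation, with the sign discussed above.
From now on, the hypotheses of Theorem \ref{main} are in force.

\begin{defi}\label{dw}
Let $u\in W^{1,2}_{loc}([0,\infty);V)$ and $0\le\Theta\in L^1_{loc}([0,\infty);W_0^{1,1}(\Om))$,
and write
\begin{equation}\label{sQ}
\sigma:=\gamma(\Theta):\nas(u_t+au)\qquad\mbox{and}\qquad
Q:=\lan\Gamma(\Theta):\nas u_t,\nas u_t\ran.
\end{equation}
We call $(u,\Theta)$ a {\em global generalized solution} of \eqref{0} if the following hold.

\smallskip\noindent
{\rm (i)} For all $\vp\in C_0^\infty(\Om\times[0,\infty);\R^n)$,
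\begin{equation}\label{wu}
\iio u\cdot\vp_{tt}+\io u_0\cdot\vp_t(\cdot,0)-\io u_{0t}\cdot\vp(\cdot,0)
=-\iio\lan\sigma,\na\vp\ran.
\end{equation}
{\rm (ii)} For all nonnegative $\hvp\in C_0^\infty(\Om\times[0,\infty))$,
\begin{equation}\label{wt}
\Lambda(\hvp):=-\iio\Theta\,(\hvp_t+D\Delta\hvp)-\io\Theta_0\hvp(\cdot,0)-\iio Q\hvp\ \ge\ 0.
\end{equation}
{\rm (iii)} There are positive $\kappa,\lambda$ and $\mu$ such that for all nonnegative
$\psi\in C_0^\infty(\Om)$ and all nonincreasing $\zeta\in C_0^\infty([0,\infty))$,
\begin{align}
&\iio\Big\{\lan\sigma,\nas u_t\ran-\kappa\lan\na u,\na u_t\ran-\lambda Q\Big\}\psi\eta
-\iio\F\psi\eta_t\nonumber\\
&\qquad\le\ \eta(0)\io\F_0\psi
+\iio\Big\{\lambda D\Theta\Delta\psi-\lan\sigma,u_t\otimes\na\psi\ran\Big\}\eta,\label{wF}
\end{align}
where $\eta(t):=\zeta(t)e^{-\mu t}$ and
\[
\F:=\frac12|u_t|^2+\frac\kappa2|\na u|^2+\lambda\Theta,\qquad
\F_0:=\frac12|u_{0t}|^2+\frac\kappa2|\na u_0|^2+\lambda\Theta_0.
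\]
\end{defi}

A single identity will provide both \eqref{wF} and all our estimates for $u$. It rests on the
standard product rule (\cite[Section III.1]{showalter}): any two functions
$v,\tilde v\in L^2((0,T);V)\cap W^{1,2}((0,T);V^\star)$ belong to $C^0([0,T];H)$, and
$\io v\cdot\tilde v$ is absolutely continuous on $[0,T]$ with derivative
$[v_t,\tilde v]+[\tilde v_t,v]$.

\begin{lem}\label{energy}
Let $u\in W^{1,2}_{loc}([0,\infty);V)$ satisfy $u_{tt}=\dv\sigma$ in
$L^2_{loc}([0,\infty);V^\star)$ with some $\sigma\in L^2_{loc}(\bom\times[0,\infty);\Sym)$.
Then \eqref{regu} holds, and for all $\psi\in C^1(\bom)$ and $\kappa\in\R$,
\begin{equation}\label{en}
\frac{d}{dt}\io\Big(\frac12|u_t|^2+\frac\kappa2|\na u|^2\Big)\psi
+\io\Big\{\lan\sigma,\nas u_t\ran-\kappa\lan\na u,\na u_t\ran\Big\}\psi
=-\io\lan\sigma,u_t\otimes\na\psi\ran
\end{equation}
for a.e.~$t>0$, the first integral being locally absolutely continuous on $[0,\infty)$.
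\end{lem}
\proof
Multiplication by $\psi$ is bounded on $V$. The product rule thus applies to $v:=u_t$ and
$\tilde v:=\psi u_t$, where $[\tilde v_t,\phi]=[u_{tt},\psi\phi]$ for $\phi\in V$. It shows that
$u_t\in C^0([0,\infty);H)$ and
\[
\frac12\frac{d}{dt}\io|u_t|^2\psi=[u_{tt},\psi u_t]
=-\io\lan\sigma,\nas u_t\ran\psi-\io\lan\sigma,u_t\otimes\na\psi\ran,
\]
because $\na(\psi u_t)=\psi\na u_t+u_t\otimes\na\psi$ and $\sigma$ is symmetric.
From $u\in W^{1,2}_{loc}([0,\infty);V)$ we directly obtain $u\in C^0([0,\infty);V)$ and
$\frac12\frac{d}{dt}\io|\na u|^2\psi=\io\lan\na u,\na u_t\ran\psi$. Adding $\kappa$ times the
latter identity gives \eqref{en}.
\qed

Consequently, it is enough to find an ordinary weak solution.

\begin{lem}\label{reduce}
Let $u,\Theta,\sigma$ and $Q$ be as at the beginning of Definition \ref{dw}. Then {\rm (i)} is
equivalent to
\begin{equation}\label{op}
u_{tt}=\dv\sigma\quad\mbox{in }L^2_{loc}([0,\infty);V^\star),\qquad
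u(\cdot,0)=u_0,\qquad u_t(\cdot,0)=u_{0t}.
\end{equation}
If this holds, then for all $\kappa,\lambda,\mu,\psi$ and $\zeta$, the left-hand side of
\eqref{wF} minus its right-hand side equals $\lambda\Lambda(\psi\eta)$. In particular, if also
$\Lambda\equiv0$, then $(u,\Theta)$ is a global generalized solution with equality in \eqref{wt}
and \eqref{wF}.
\end{lem}
\proof
Two integrations by parts in time lead from \eqref{op} to \eqref{wu}. For the converse, take
$\vp(x,t)=\chi(t)\phi(x)$ in \eqref{wu}: functions $\chi\in C_0^\infty((0,\infty))$ yield the
equation, and general $\chi\in C_0^\infty([0,\infty))$ then identify the initial values.

As $\sigma$ is symmetric by \eqref{symm}, we may multiply \eqref{en} by $\eta$ and integrate by
parts over $(0,\infty)$. The result is \eqref{wF} for $\lambda=0$, with equality. The terms of
\eqref{wF} which contain $\lambda$, when collected on the left, sum to $\lambda\Lambda(\psi\eta)$.
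\qed

\section{The wave equation for given temperature. Continuity of the heat source}\label{sect_wave}

Let $\X:=L^1_{loc}(\bom\times[0,\infty))$ be the Fr\'echet space with the seminorms
$\|\cdot\|_{L^1(\Om_T)}$, $T\in\N$, and let $\X_+$ be the closed convex set of its nonnegative
elements. We fix $M>0$ such that $|\gamma(\xi):X|\le M|X|$ and $|\Gamma(\xi):X|\le M|X|$ for all
$\xi$ and $X$. Equations for $u_{tt}$ are always understood in $L^2_{loc}([0,\infty);V^\star)$.

In the basic energy estimate we allow for an additional stress $R$, so that it can be applied to
differences.

\begin{lem}\label{est}
For each $T>0$ there is $C(T)>0$ with the following property. If $\theta\in\X_+$,
$R\in L^2_{loc}(\bom\times[0,\infty);\Sym)$ and $u\in W^{1,2}_{loc}([0,\infty);V)$ satisfy
\begin{equation}\label{forced}
u_{tt}=\dv\big(\gamma(\theta):\nas(u_t+au)+R\big),
\end{equation}
then
\begin{equation}\label{est1}
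\int_0^T\!\io|\nas u_t|^2\le
C(T)\bigg\{\io|u_t(\cdot,0)|^2+\io|\na u(\cdot,0)|^2+\int_0^T\!\io|R|^2\bigg\}.
\end{equation}
\end{lem}
\proof
Write $\|\cdot\|$ for the norm in $L^2(\Om)$, and let $y:=\frac12\|u_t\|^2+\frac12\|\na u\|^2$.
We use \eqref{en} with $\psi\equiv1$ and $\kappa=1$. By \eqref{pos}, and since
$\|\na u_t\|\le\sqrt2\|\nas u_t\|$ by \eqref{korn},
\[
y'+K_\gamma\|\nas u_t\|^2\le\big(c_1\|\na u\|+\|R\|\big)\|\nas u_t\|
\qquad\mbox{for a.e.~}t>0,
\]
where $c_1:=aM+\sqrt2$. With $c_2:=2c_1^2/K_\gamma$, Young's inequality gives
\[
y'+\frac{K_\gamma}{2}\|\nas u_t\|^2\le c_2y+\frac1{K_\gamma}\|R\|^2\qquad\mbox{for a.e.~}t>0.
\]
Multiplying by $e^{-c_2t}$ and integrating over $(0,T)$, we obtain \eqref{est1}.
\qed

To solve the linear problem we use Lions' theorem
(\cite[Theorem 10.9]{brezis}, \cite[Section III.2]{showalter}). Let $\cV$ and $\cH$ be separable
Hilbert spaces, with $\cV$ continuously and densely embedded in $\cH$. Let $b(t;\cdot,\cdot)$,
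$t\in(0,T)$, be uniformly bounded bilinear forms on $\cV$ which are measurable in $t$ and satisfy
$b(t;z,z)\ge\alpha\|z\|_\cV^2-c\|z\|_\cH^2$ with constants $\alpha>0$ and $c\ge0$.
Then for each $z_0\in\cH$ there is exactly one
$z\in L^2((0,T);\cV)\cap W^{1,2}((0,T);\cV^\star)\subset C^0([0,T];\cH)$ such that $z(0)=z_0$ and
$z_t+b(t;z,\cdot)=0$ in $\cV^\star$ for a.e.~$t$.

\begin{lem}\label{lin}
For each $\theta\in\X_+$ there is exactly one $u=u^\theta\in W^{1,2}_{loc}([0,\infty);V)$ such that
\begin{equation}\label{lin1}
u_{tt}=\dv\big(\gamma(\theta):\nas(u_t+au)\big),\qquad u(\cdot,0)=u_0,\qquad u_t(\cdot,0)=u_{0t}.
\end{equation}
\end{lem}
\proof
Uniqueness follows from Lemma \ref{est}. For existence, we consider the system
\begin{equation}\label{sys}
w_t=\dv(\gamma(\theta):\nas w)+a(w-au),\qquad u_t=w-au,
\end{equation}
with $(w,u)(\cdot,0)=(u_{0t}+au_0,u_0)$. It corresponds to $\cV:=V\times H$, $\cH:=H\times H$ and
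\[
b\big(t;(w,u),(\phi,\chi)\big):=\io\lan\gamma(\theta(\cdot,t)):\nas w,\nas\phi\ran
-\io(w-au)\cdot(a\phi+\chi).
\]
These forms are uniformly bounded on $\cV$ and measurable in $t$. The first integral is at least
$K_\gamma\|w\|_V^2$ when $\phi=w$, and the second is a bounded form on $\cH$. Lions' theorem
therefore applies with $\alpha=K_\gamma$ for each $T>0$, and by uniqueness it yields a solution of
\eqref{sys} on $[0,\infty)$. Since $u_0\in V$ and $w\in L^2_{loc}([0,\infty);V)$, the formula
\[
u(\cdot,t)=e^{-at}u_0+\int_0^te^{-a(t-s)}w(\cdot,s)\,ds
\]
shows that $u\in W^{1,2}_{loc}([0,\infty);V)$. Finally, \eqref{sys} gives $u_t(\cdot,0)=u_{0t}$ and
$u_{tt}=w_t-au_t=\dv(\gamma(\theta):\nas w)$ with $w=u_t+au$.
\qed

The following is the key step.

\begin{lem}\label{cont}
The map $\Q(\theta):=\lan\Gamma(\theta):\nas u^\theta_t,\nas u^\theta_t\ran$ is continuous from
$\X_+$ to $\X_+$, and
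\begin{equation}\label{Qb}
\sup_{\theta\in\X_+}\|\Q(\theta)\|_{L^1(\Om_T)}<\infty\qquad\mbox{for all }T>0.
\end{equation}
\end{lem}
\proof
By \eqref{pos} we have $0\le\Q(\theta)\le M|\nas u_t^\theta|^2$, so \eqref{Qb} results from
Lemma \ref{est} with $R=0$.

Let $\theta_j\to\theta$ in $\X_+$. It suffices to show that every subsequence has a further
subsequence along which $\Q(\theta_j)\to\Q(\theta)$, so we may assume that $\theta_j\to\theta$
a.e.~in $\Om\times(0,\infty)$. The difference $u^{\theta_j}-u^\theta$ has zero initial data, and it
solves \eqref{forced} with $\theta_j$ in place of $\theta$ and with
\[
R=R_j:=\big(\gamma(\theta_j)-\gamma(\theta)\big):\nas(u^\theta_t+au^\theta).
\]
Fix $T>0$. As $\gamma$ is bounded and continuous, dominated convergence shows that $R_j\to0$ in
$L^2(\Om_T)$. Lemma \ref{est} hence implies that
\[
S_j:=\nas u_t^{\theta_j}\ \to\ S:=\nas u_t^\theta\qquad\mbox{in }L^2(\Om_T).
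\]
In the inequality
\[
|\Q(\theta_j)-\Q(\theta)|\le M\big(|S_j|+|S|\big)|S_j-S|
+\big|\lan(\Gamma(\theta_j)-\Gamma(\theta)):S,S\ran\big|,
\]
the first summand thus tends to zero in $L^1(\Om_T)$ by the Cauchy-Schwarz inequality, and the
second does so by dominated convergence.
\qed

\section{Regularity and compactness properties of the temperature}\label{sect_heat}

Let $G=G(x,y,t)$ be the Dirichlet heat kernel of $\partial_t-D\Delta$ in $\Om$. We use the
following classical facts (see \cite[Chapter IV, \S16]{LSU}). The kernel is nonnegative and
continuous on $\bom\times\bom\times(0,\infty)$, it satisfies $\io G(x,y,t)\,dx\le1$, and for each
$T>0$ there is $C>0$ such that
\begin{equation}\label{gauss}
G(x,y,t)+\sqrt t\,|\na_xG(x,y,t)|\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}}
\qquad\mbox{for all $x,y\in\Om$ and }t\in(0,T).
\end{equation}
Moreover, for $g\in C_0^\infty(\Om)$ and $f\in C_0^\infty(\Om\times(0,\infty))$, the function
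\begin{equation}\label{duh}
\cG(g,f)(x,t):=\io G(x,y,t)g(y)\,dy+\int_0^t\!\io G(x,y,t-s)f(y,s)\,dy\,ds
\end{equation}
is the classical solution of $\Theta_t=D\Delta\Theta+f$ with $\Theta|_{\partial\Om}=0$ and
$\Theta(\cdot,0)=g$.

By Fubini's theorem, \eqref{duh} makes sense for all $g\in L^1(\Om)$ and $f\in\X$, and
\begin{equation}\label{L1}
\|\cG(g,f)\|_{L^\infty((0,T);L^1(\Om))}\le\|g\|_{L^1(\Om)}+\|f\|_{L^1(\Om_T)}
\qquad\mbox{for all }T>0.
\end{equation}
The remaining integrability properties in \eqref{regT} are inherited from the kernel as well.

\begin{lem}\label{heat}
If $g\in L^1(\Om)$ and $f\in\X$, then $\Theta:=\cG(g,f)$ satisfies \eqref{regT} and
\begin{equation}\label{wh}
-\iio\Theta\,(\hvp_t+D\Delta\hvp)=\io g\hvp(\cdot,0)+\iio f\hvp
\qquad\mbox{for all }\hvp\in C_0^\infty(\Om\times[0,\infty)).
\end{equation}
\end{lem}
\proof
Fix $T>0$, $q\in[1,\frac{n+2}{n})$ and $r\in[1,\frac{n+2}{n+1})$. By \eqref{gauss}, there is
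$c_1>0$ such that
\[
\io G^q(x,y,t)\,dx\le c_1t^{-\frac{n(q-1)}{2}}\qquad\mbox{and}\qquad
\io|\na_xG(x,y,t)|^r\,dx\le c_1t^{-\frac{(n+1)r-n}{2}}
\]
for all $y\in\Om$ and $t\in(0,T)$. The restrictions on $q$ and $r$ say precisely that both powers
of $t$ are integrable over $(0,T)$. For $g\in C_0^\infty(\Om)$ and $f\in C_0^\infty(\Om_T)$,
Minkowski's integral inequality applied to \eqref{duh} therefore gives
\begin{equation}\label{qr}
\|\Theta\|_{L^q(\Om_T)}+\|\na\Theta\|_{L^r(\Om_T)}
\le c_2\big(\|g\|_{L^1(\Om)}+\|f\|_{L^1(\Om_T)}\big)
\end{equation}
with $c_2=c_2(q,r,T)$. For such data $\Theta$ is a classical solution, so it lies in
$L^r((0,T);W_0^{1,r}(\Om))$ and satisfies \eqref{wh}.

General data can be approximated by such data in $L^1(\Om)\times L^1(\Om_T)$. By linearity and
\eqref{qr}, the corresponding solutions converge in $L^q(\Om_T)\cap L^r((0,T);W_0^{1,r}(\Om))$,
and by \eqref{L1} their limit is $\cG(g,f)$. The identity \eqref{wh} passes to the limit whenever
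$\hvp$ vanishes for $t\ge T$. As $T,q$ and $r$ were arbitrary, the lemma follows.
\qed

Compactness is obtained by cutting off the singularity of the kernel.

\begin{lem}\label{comp}
For each $T>0$, the linear operator $\cK:=\cG(0,\cdot)$ is compact on $L^1(\Om_T)$.
\end{lem}
\proof
For $\delta>0$, pick a continuous $\chi_\delta:\R\to[0,1]$ with $\chi_\delta=0$ on
$(-\infty,\delta]$ and $\chi_\delta=1$ on $[2\delta,\infty)$. Let $\cK_\delta$ be the integral
operator with kernel $\chi_\delta(t-s)G(x,y,t-s)$, understood as zero for $t\le s$. This kernel is
continuous on the compact set $(\bom\times[0,T])^2$. Hence $\cK_\delta$ maps the unit ball of
$L^1(\Om_T)$ to a uniformly bounded and equicontinuous family, and is compact by the
Arzel\`a-Ascoli theorem. Since
\[
\|\cK f-\cK_\delta f\|_{L^1(\Om_T)}
\le\int_0^T\!\io|f(y,s)|\bigg\{\int_0^{2\delta}\!\io G(x,y,\tau)\,dx\,d\tau\bigg\}dy\,ds
\le2\delta\|f\|_{L^1(\Om_T)},
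\]
$\cK$ is a limit of compact operators in the operator norm.
\qed

\section{A fixed point argument. Proof of Theorem \ref{main}}\label{sect_fix}

The Schauder-Tychonoff theorem states that a continuous self-map of a nonempty compact convex
subset of a locally convex space has a fixed point (\cite[Theorem 5.28]{rudin}). We also recall
that in a Fr\'echet space, the closed convex hull of a compact set is compact
(\cite[Theorem 3.20]{rudin}).

\medskip\noindent
{\sc Proof} of Theorem \ref{main}. \quad
Define
\[
\Phi(\theta):=\cG(\Theta_0,\Q(\theta))=\cG(\Theta_0,0)+\cK\Q(\theta),\qquad\theta\in\X_+.
\]
By Lemma \ref{cont}, \eqref{L1} and the nonnegativity of $G$ and $\Theta_0$, this is a continuous
map from $\X_+$ to $\X_+$. By \eqref{Qb} and Lemma \ref{comp}, its range is relatively compact in
$L^1(\Om_T)$ for each $T\in\N$, and hence in $\X$ by a diagonal argument. The closed convex hull of
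the range is thus a compact subset of $\X_+$, and $\Phi$ maps it into itself. So there is
$\Theta\in\X_+$ with $\Theta=\Phi(\Theta)$.

Let $u:=u^\Theta$. Then \eqref{op} holds by Lemma \ref{lin}, and \eqref{regu} by
Lemma \ref{energy}. Since $\Theta=\cG(\Theta_0,Q)$ with $Q$ from \eqref{sQ}, Lemma \ref{heat}
yields \eqref{regT} and $\Lambda\equiv0$. Lemma \ref{reduce} completes the proof.
\qed

\section{A remark on the sign of the energy flux}\label{sect_sign}

This section is not needed for Theorem \ref{main}. It justifies the sign correction made in
Definition \ref{dw}.

\begin{prop}\label{sign}
Let $n=1$, $\Om=(0,\pi)$, $\gamma\equiv\Gamma\equiv1$, $u_0\equiv0$, $u_{0t}(x)=\sin x$ and
$\Theta_0\equiv0$. If $-\lan\sigma,u_t\otimes\na\psi\ran$ is replaced by
$+\lan\sigma,u_t\otimes\na\psi\ran$ in \eqref{wF}, then no pair $(u,\Theta)$ satisfies
Definition \ref{dw}.
\end{prop}
\proof
Suppose that $(u,\Theta)$ is such a pair. By Lemma \ref{reduce} and the uniqueness in
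Lemma \ref{lin}, we have $u(x,t)=h(t)\sin x$, where $h''+h'+ah=0$, $h(0)=0$ and $h'(0)=1$.
Again by Lemma \ref{reduce}, \eqref{wt} and the modified inequality \eqref{wF} imply that
\[
0\le\lambda\Lambda(\psi\eta)\le2\iio\sigma u_t\psi_x\eta
=-2\int_0^\infty(h'+ah)h'\eta\,dt\cdot\int_0^\pi\psi(x)\cos2x\,dx
\]
for all admissible $\psi$ and $\zeta$. But $(h'+ah)h'>0$ on some interval $[0,t_0)$. The right-hand
side is therefore negative if $\psi\not\equiv0$ is supported in $(0,\frac\pi4)$ and
$\zeta\not\equiv0$ is supported in $[0,t_0)$.
\qed

\end{document}
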